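\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}
\def\eps{\varepsilon}
\def\E{{\mathbb E}}
\def\wh{\widehat}
\def\wt{\widetilde}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf A sharp De Giorgi--Nash--Moser theory for SPDEs driven by L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the De Giorgi--Nash--Moser theorem holds for parabolic SPDEs with bounded measurable coefficients and pure jump gradient noise. Let $\beta$ be the Blumenthal--Getoor index of the noise and $d\geq3$. All solutions are H\"older continuous in space at almost every time if and only if $\beta\leq 4/d$, and at every fixed time if and only if $\beta\leq 4/(d+2)$. Beyond these thresholds we find the exact integrability of solutions. They can be unbounded on every open set, even if the noise term is just $u_{x^1}dZ_t$.
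\end{abstract}

\section{Introduction}

The subject of this article is the regularity of solutions of the equation
\begin{equation}\label{spde}
du=\left(D_i(a^{ij}u_{x^j}+\bar b^iu)+b^iu_{x^i}+cu\right)dt
+\left(\sigma^{ik}u_{x^i}+\mu^ku\right)dZ^k_t
\end{equation}
for $t\in[0,1]$ and $x\in\bR^d$, $d\geq2$. The processes $Z^1,\dots,Z^{d_1}$ are independent pure jump L\'evy processes, and repeated indices are summed. The coefficients are bounded random functions of $(t,x)$ which are {\bf only measurable}.

Chen and Kim \cite{CK} proved that, under a parabolicity condition, \eqref{spde} has a unique solution in $L^2(\Omega\times[0,1],W^1_2)$. Without noise, much more is true under the same hypotheses: by the theorem of De Giorgi, Nash and Moser \cite{DeG,Na,Mo}, solutions are bounded and H\"older continuous. We ask whether this theorem survives the noise.

For Wiener processes the question has received much attention. When $\sigma=0$, H\"older continuity was proved in \cite{KNP,HWW}. For measurable $\sigma$, Dareiotis and Gerencs\'er \cite{DG1,DG2} proved boundedness and almost sure continuity at each given point. Agresti, Sauerbrey and Veraar \cite{ASV} proved H\"older continuity when $\sigma$ is smooth in $x$. If $\sigma$ does not depend on $x$, a random translation removes the gradient noise altogether (see \cite{Kr}).

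These methods do not apply to discontinuous $Z^k$. A jump replaces $u$ by $u+(\sigma^{ik}u_{x^i}+\mu^ku)\Delta Z^k$. Hence there is no maximum principle, and continuity in $x$ cannot hold at all times simultaneously. As for equations with L\'evy white noise \cite{MP,CDH}, one has to look at a fixed time or at almost every time. The $L^p$-theory in \cite{CK2} needs continuous leading coefficients. We know of no earlier result on boundedness or continuity for \eqref{spde} with measurable $a^{ij}$ and $\sigma\neq0$.

The answer turns out to depend only on $d$ and on the Blumenthal--Getoor index $\beta\in[0,2]$ of the noise. For example, a truncated or tempered stable process of order $\beta$ has index $\beta$. Put $d_q=d(\frac12-\frac1q)$ for $q\in[2,\infty]$. Theorem \ref{main}, the main result, says that $u(t)\in L^q$ almost surely, for all admissible coefficients and initial data,
\begin{align*}
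&\text{for almost every $t$} &&\text{if and only if}\quad d_q\leq 2/\beta,\\
&\text{for every $t>0$} &&\text{if and only if}\quad d_q\leq 2/\beta-1.
\end{align*}
For $q=\infty$ the conditions are $\beta\leq4/d$ and $\beta\leq4/(d+2)$, and then $u(t)$ is also H\"older continuous. One case of the first line remains undecided, namely $d=\beta=2$, $q=\infty$. We do not treat noises with a Gaussian part.

In particular, if $4/d<\beta<2$, there is a nonrandom symmetric matrix $a(t,x)$ for which the parabolic equation
$$
du=D_i(a^{ij}u_{x^j})\,dt+u_{x^1}\,dZ_t
$$
has a solution with smooth initial data that is unbounded on every open set at most times. With a Wiener process of the same variance in place of $Z$, all solutions are H\"older continuous.

In section \ref{sec main} we prove sufficiency. We compare $u$ with solutions of the noise-free equation on dyadic time intervals, in the manner of Campanato, and reach the endpoints with a Meyers estimate. In section \ref{sec counter} we prove necessity. We construct small cells in which the matrix $a$ moves a linear function to a very high frequency with little loss of amplitude, and then runs the process backwards. A jump that occurs between these two stages is greatly magnified. The forward stage is in the spirit of iterated laminates \cite{AFS} and self-similar mixing \cite{ACM}. Related concentration of the gradient in time appears in \cite{BMV}. In section \ref{sec ext} we treat nonlinear equations, and show that H\"older continuity holds for all $\beta<2$ if $a$ depends only on $x$.

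We write $D_iu=u_{x^i}$, $Du$ for the gradient, $\|\cdot\|_p$ for the norm of $L^p=L^p(\bR^d)$, $H^1=W^1_2$, and $[\,\cdot\,]_\alpha$ for the H\"older seminorm on $\bR^d$. The coordinate vectors are $e_1,\dots,e_d$, and $B_r=B_r(0)$. The letters $C$ and $c$ in estimates denote positive constants that may change from line to line.

\section{Main results}\label{sec main}

We work on a filtered probability space $(\Omega,\cF,(\cF_t),P)$ satisfying the usual conditions. Let $Z^1,\dots,Z^{d_1}$ be independent real $(\cF_t)$-L\'evy processes with L\'evy measures $\nu_k$, and let $\nu$ be the L\'evy measure of $Z=(Z^k)$. The index of $Z$ is
$$
\beta=\inf\Big\{\gamma>0:\int_{|z|\leq1}|z|^\gamma\,\nu(dz)<\infty\Big\}.
$$
It equals the largest of the indices of the $Z^k$. We put $2/\beta=\infty$ if $\beta=0$.

\begin{assumption}\label{A}
{\rm(i)} Each $Z^k$ has no Gaussian part, $\wh c_k^{\,2}:=\int z^2\nu_k(dz)<\infty$, and $\E Z^k_1=0$.

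{\rm(ii)} The coefficients of \eqref{spde} are measurable for the product of the predictable and Borel $\sigma$-fields and are bounded by $K$. For some $\delta>0$,
$$
\Big(a^{ij}-\frac12\sum_k\wh c_k^{\,2}\sigma^{ik}\sigma^{jk}\Big)\xi^i\xi^j\geq\delta|\xi|^2,\qquad\xi\in\bR^d.
$$
\end{assumption}

\begin{defn}\label{def}
A solution is an adapted c\`adl\`ag $L^2$-valued process $u$ with $\E\|u(0)\|_2^2+\E\int_0^1\|u\|_{H^1}^2dt<\infty$ that satisfies the equation in the sense of distributions. Stochastic integrands are replaced by their predictable versions.
\end{defn}

We use the following result of \cite[Theorems 2.6 and 2.11]{CK}. Under Assumption \ref{A}, equation \eqref{spde} with additional terms $f\,dt+g^kdZ^k_t$ has a unique solution whenever the right side below is finite, and
\begin{equation}\label{ck}
\E\sup_{t\leq1}\|u\|_2^2+\E\int_0^1\|u\|_{H^1}^2dt
\leq C\,\E\Big[\|u(0)\|_2^2+\int_0^1\Big(\|f\|_{H^{-1}}^2+\sum_k\wh c_k^{\,2}\|g^k\|_2^2\Big)dt\Big].
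\end{equation}

In the next three lemmas $\beta<2$ and $u$ is a solution of \eqref{spde}. Put $Y=Z$ if $\beta\geq1$, and $Y_t=Z_t+t\int z\,\nu(dz)$ if $\beta<1$. Then
$$
du=\cL u\,dt+h^k\,dY^k_t,\qquad h^k:=\sigma^{ik}u_{x^i}+\mu^ku,
$$
where $\cL$ has leading part $D_i(a^{ij}D_j)$ and bounded lower order coefficients. For each $\omega$, let $P_{s,t}$ be the solution operator of $v_t=\cL v$. These operators are uniformly bounded on $L^2$, and $P_{s,t}\to I$ strongly as $s\uparrow t$.

The first lemma is classical. Estimate \eqref{nash} is the Nash--Aronson theorem \cite{Na,Ar}. Estimate \eqref{meyers} is the higher integrability of the gradient \cite{GS,ABES}, summed over cylinders of radius comparable to $\sqrt\tau$.

\begin{lemma}
There are $\alpha\in(0,1)$, $p_0>2$ and $n_1$, depending only on $d,\delta,K$, such that for $\tau\leq1$ and $p\in\{2,4\}$,
\begin{gather}
\|P_{s,s+\tau}\phi\|_\infty+\tau^{\alpha/2}[P_{s,s+\tau}\phi]_\alpha\leq C\tau^{-d/(2p)}\|\phi\|_p,\label{nash}\\
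\int_{s+\tau/2}^{s+\tau}\|P_{s,t}\phi\|_{W^1_{p_0}}^{p_0}\,dt\leq C\tau^{-n_1}\|\phi\|_2^{p_0}.\label{meyers}
\end{gather}
\end{lemma}

Call $\gamma$ {\em admissible} if $\beta<\gamma<2$, and $\gamma<1$ in case $\beta<1$. For such $\gamma$ and $\tau\leq1$ put $y=\tau^{1/\gamma}$. Delete from $Y$ the jumps larger than $y$. The resulting process $Y^y$ is a martingale plus $tb_y$. Here $b_y=-\int_{|z|>y}z\,\nu(dz)$ if $\beta\geq1$, and $b_y=\int_{|z|\leq y}z\,\nu(dz)$ if $\beta<1$. The definition of $\beta$ gives
\begin{equation}\label{small}
\tau\nu(|z|>y)\leq C\tau^{\frac{\gamma-\beta}{2\gamma}},\qquad
\tau\int_{|z|\leq y}|z|^2\nu(dz)\leq Cy^2,\qquad \tau|b_y|\leq Cy.
\end{equation}
For predictable square integrable $g=(g^k)$, let $W[g]$ be the solution of
$$
dW=\cL W\,dt+g^k\,dY^{y,k}_t\quad\text{on }[s,s+\tau],\qquad W(s)=0.
$$
By uniqueness for $v_t=\cL v$,
\begin{equation}\label{split}
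u(t)=P_{s,t}u(s)+W[h](t)\quad\text{if $Z$ has no jump larger than $y$ in $(s,t]$.}
\end{equation}

\begin{lemma}\label{conv}
For $p\in\{2,4\}$ and $t\in[s,s+\tau]$,
$$
\E\|W[g](t)\|_p^p\leq Cy^p\tau^{-1}\,\E\int_s^{s+\tau}\|g(t')\|_p^p\,dt'.
$$
For $p=2$ the same bound holds for $\E\int_s^{s+\tau}\|W[g]\|_{H^1}^2dt$.
\end{lemma}

\pf If $p=2$, let $\Phi(x)=x^2$. If $p=4$, let $\Phi$ be the even function with $\Phi(0)=0$ and $\Phi''(x)=12(|x|\wedge n)^2$. Since $\Phi''$ is bounded, It\^o's formula for $\int\Phi(W)dx$ follows by mollification in $x$. Uniformly in $n$,
\begin{gather*}
x^2\Phi''+|x\Phi'|\leq C\Phi,\qquad (\Phi')^2\leq C\Phi\Phi'',\\
|\Phi'(x)v|+v^2\sup_{|x'-x|\leq|v|}\Phi''(x')\leq C\big(\Phi(x)+|v|^p\big).
\end{gather*}
The first line lets us absorb the lower order terms of $\cL$. The second, with $v=y|g|$, controls the drift $b_y$ and the second order jump term by \eqref{small}. Thus
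$$
\frac d{dt}\E\int\Phi(W)dx+\frac\delta2\,\E\int\Phi''(W)|DW|^2dx
\leq\frac C\tau\,\E\int\big(\Phi(W)+y^p|g|^p\big)dx.
$$
Apply Gronwall's inequality and let $n\to\infty$. \qed

The next lemma is what we need at the endpoints. Fix an admissible $\gamma_0$ depending only on $\beta$. For $\lambda\in(0,1)$, let $G_\lambda$ be the predictable set of $(\omega,t)$ with $t\in[\lambda,1]$ such that $\sup_{s<t}\|u(s)\|_2\leq1/\lambda$ and $Z$ has no jump larger than $\lambda^{1/\gamma_0}$ in $[t-\lambda,t)$.

\begin{lemma}\label{tail}
There are $n_0\geq1$ and $\eps_0>0$, depending only on $d,\delta,K,\beta$, and $C$ independent of $\lambda$, such that
$$
\E\int_0^11_{G_\lambda}\big\|h1_{|h|>\lambda^{-n_0}}\big\|_2^2\,dt\leq C\lambda^{\eps_0}.
$$
\end{lemma}

\pf Let $s$ be a multiple of $\lambda/2$, and use \eqref{split} with $\tau=\lambda$ and $\gamma=\gamma_0$. For almost all $(\omega,t)\in G_\lambda$ with $t\in(s+\lambda/2,s+\lambda]$ we have $u=v+W$, where $v(t)=P_{s,t}u(s)$ and $W=W[h]$. So at each point $|h|$ is at most $C(|W|+|DW|)$ or at most $C(|v|+|Dv|)$. Hence
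$$
\big\|h1_{|h|>\lambda^{-n_0}}\big\|_2^2\leq C\|W\|_{H^1}^2+C\lambda^{n_0(p_0-2)}\|v\|_{W^1_{p_0}}^{p_0}.
$$
Integrate and sum over $s$. By Lemma \ref{conv} and \eqref{meyers}, the result is at most
$$
C\lambda^{2/\gamma_0-1}+C\lambda^{n_0(p_0-2)-n_1-p_0-1}.
$$
Both exponents are positive if $n_0$ is large. \qed

We can now state and prove the main theorem.

\begin{thm}\label{main}
Let {\bf Assumption \ref{A}} hold, let $u$ be a solution of \eqref{spde}, and let $q\in[2,\infty]$ and $d_q=d(\frac12-\frac1q)$.

{\rm(i)} If $d_q\leq2/\beta$ and $(d,\beta,q)\neq(2,2,\infty)$, then for almost every $t\in(0,1]$ we have $u(t)\in L^q$ a.s.

{\rm(ii)} If $d_q\leq2/\beta-1$, then for every $t\in(0,1]$ we have $u(t)\in L^q$ a.s.

{\rm(iii)} If $q=\infty$, then in {\rm(i)} and {\rm(ii)} also $[u(t)]_{\alpha'}<\infty$ a.s., where $\alpha'=\alpha'(d,\delta,K,\beta)>0$.

{\rm(iv)} For every $Z$ as in Assumption \ref{A}, both inequalities are necessary. If one of them fails, there are coefficients satisfying Assumption \ref{A} and $u(0)\in C_c^\infty$ for which the corresponding conclusion fails, even with $L^q_{\rm loc}$ in place of $L^q$.
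\end{thm}

\pf Part (iv) is Theorem \ref{counter} below, applied to a component of $Z$ of index $\beta$. The case $q=2$ is trivial. If $\beta=2$, then (i) is the Sobolev embedding and (ii) forces $q=2$. So let $\beta<2$ and $q>2$. Put $\iota=0$ in case (i) and $\iota=1$ in case (ii).

{\bf Step 1}. Let $\eps_1=\min(\eps_0/(8n_0),1/8)$. By the hypothesis we can choose an admissible $\gamma$ with
\begin{equation}\label{choice}
\varrho:=\frac1\gamma-\frac\iota2\geq\Big(\frac d4-\frac{\eps_1}2\Big)\Big(1-\frac2q\Big).
\end{equation}
For $n\geq1$ put $\tau=2^{-n}$, $\lambda=\tau^{1/(4n_0)}$ and
$$
h_n'=h1_{|h|\leq\tau^{-1/4}},\qquad h_n''=h1_{|h|>\tau^{-1/4}}1_{G_\lambda}.
$$
For $t>2\tau$ let
$$
H_n(t)=\frac1\tau\int_{t-2\tau}^{t-\tau}\E\big(\|h\|_2^2+\tau^{-2\eps_1}\|h_n''\|_2^2\big)ds.
$$
By Lemma \ref{tail}, $H_n\leq C/\tau$ and $\int H_n\,dt\leq C$. Therefore $H_n(t)\leq n^2\tau^{-\iota}$ for all large $n$. This holds for every $t$ if $\iota=1$, and for almost every $t$ if $\iota=0$. Fix such a $t$.

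{\bf Step 2}. Let $W_n,W_n',W_n''$ be the values at time $t-\tau$ of $W[h],W[h_n'],W[h_n'']$, started at $s=t-2\tau$. Note that $\|h_n'\|_4^4\leq\tau^{-1/2}\|h\|_2^2$. By Lemma \ref{conv}, Chebyshev's inequality and the Borel--Cantelli lemma, a.s.\ for all large $n$,
\begin{equation}\label{three}
\|W_n\|_2\leq n^2\tau^\varrho,\qquad\|W_n'\|_4\leq n^2\tau^{\varrho-1/8},\qquad\|W_n''\|_2\leq n^2\tau^{\varrho+\eps_1}.
\end{equation}
By \eqref{small}, a.s.\ for all large $n$ there is no jump larger than $\tau^{1/\gamma}$ in $[t-2\tau,t]$, and none larger than $\lambda^{1/\gamma_0}$ in $[t-3\lambda,t]$. Also $\sup_s\|u(s)\|_2\leq1/\lambda$ for large $n$. For such $n$ we have $h=h_n'+h_n''$ on $[t-2\tau,t-\tau]$, and by \eqref{split},
$$
v_n:=P_{t-\tau,t}u(t-\tau)-P_{t-2\tau,t}u(t-2\tau)=P_{t-\tau,t}W_n=P_{t-\tau,t}(W_n'+W_n'').
$$
Since $d\geq2$, \eqref{nash} and \eqref{three} give
$$
\|v_n\|_2\leq Cn^2\tau^\varrho,\qquad\|v_n\|_\infty+\tau^{\alpha/2}[v_n]_\alpha\leq Cn^2\tau^{\varrho-d/4+\eps_1}.
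$$
By interpolation and \eqref{choice}, $\|v_n\|_q\leq Cn^2\tau^{\eps_1(1-2/q)/2}$. If $q=\infty$, then also $[v_n]_{\alpha'}\leq Cn^2\tau^{\eps_1/4}$ for $\alpha'=\min(\alpha,\eps_1/2)$. Thus the sequence $P_{t-2^{-n},t}u(t-2^{-n})$ converges a.s.\ in $L^q$, and in $C^{\alpha'}$ if $q=\infty$. Its limit in $L^2$ is $u(t-)$, which equals $u(t)$ a.s. \qed

\section{Counterexamples}\label{sec counter}

Here $Z$ is a single process as in Assumption \ref{A}(i), with L\'evy measure $\nu$, index $\beta>0$ and $\wh c^{\,2}=\int z^2\nu(dz)$. We consider
\begin{equation}\label{model}
du=\dv(aDu)\,dt+\sigma(t)D_1u\,dZ_t
\end{equation}
with nonrandom coefficients such that
\begin{equation}\label{class}
a=a(t,x)\ \text{is symmetric},\qquad K^{-1}I\leq a\leq KI,\qquad\wh c^{\,2}\sigma^2\leq K^{-1}.
\end{equation}
Then the parabolicity condition holds with $\delta=1/(2K)$.

Write $|f|_*=\|e^{-|x|}f\|_2$. Let $Y$ be a pure jump L\'evy process with drift such that ${\rm Var}\,Y_1\leq m$ and $|\E Y_1|\leq m$, where $m\leq\wh c^{\,2}$. Suppose
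$$
dw=\dv(aDw+f)\,dt+(\sigma D_1w+g)\,dY_t\quad\text{on }[0,\rho].
$$
The function $e^{-|x|}w$ solves an equation of type \eqref{spde} with free terms, so \eqref{ck} gives
\begin{equation}\label{weighted}
\E\sup_{t\leq\rho}|w|_*^2+\E\int_0^\rho|Dw|_*^2dt\leq C_\rho\,\E\Big[|w(0)|_*^2+\int_0^\rho\big(|f|_*^2+m|g|_*^2\big)dt\Big].
\end{equation}
The same estimate holds conditionally on $\cF_S$ when we start from a stopping time $S$. It also holds with the weight $e^{2|x|}$, as one sees by using $e^{2(|x|\wedge n)}$ first. In particular, if $u(0)\in C_c^\infty$, the solution of \eqref{model} is integrable and $\int u(t)dx=\int u(0)dx$.

We begin with the deterministic cell. Let $x^*=(x^1,-x^2,\dots,-x^d)$.

\begin{lemma}\label{cell}
For every $\eps\in(0,1/2)$ there is $K$ with the following property. For all small $\theta>0$ there is a symmetric matrix $A=A_\theta(t,x)$ on $\bR\times\bR^d$, with $K^{-1}I\leq A\leq KI$, that equals $I$ outside $(-2,3)\times B_3$ and for $0\leq t\leq2\theta$. Let $U_\xi$ and $F_\xi$ be the solutions of $v_t=\dv(ADv)$ with
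$$
U_\xi(t,x)=\xi\cdot x\ \ \text{for }t\leq-2,\qquad F_\xi(\theta)=D_1U_\xi(\theta)-\xi^1.
$$
Then, for each $\rho>3$ and with constants independent of $\theta$ and $\xi\neq0$:

{\rm(i)} there is a set $\Gamma\subset B_{1/2}(e_2)$, independent of $\xi$, with $|\Gamma|\geq c\theta^\eps$ and
$$
|D_1U_\xi(\theta,x)+D_1U_\xi(\theta,x^*)|\geq c\theta^{\eps-1/2}|\xi^1|,\qquad x\in\Gamma;
$$

{\rm(ii)} $F_\xi=D_1U_\xi-\xi^1$ for $\theta\leq t\leq2\theta$, and
$$
\sup_{t\leq\rho}|U_\xi|_*^2+\int_{-2}^\rho\|DU_\xi-\xi\|_2^2\,dt+\theta\int_\theta^\rho\|DF_\xi\|_2^2\,dt\leq C|\xi|^2;
$$

{\rm(iii)} $|F_\xi(t)|_*\geq c\theta^{\eps-1/2}(\xi^1)^2/|\xi|$ for $3\leq t\leq\rho$.
\end{lemma}

\pf For vectors $p,J$ with $J\cdot p>0$, the matrix
\begin{equation}\label{matrix}
A(p,J)=I-\frac{p\otimes p}{|p|^2}+\frac{J\otimes J}{J\cdot p}
\end{equation}
is symmetric, positive definite and maps $p$ to $J$. It equals $I$ if $J=p$. Its eigenvalues do not change if $p$ and $J$ are multiplied by the same positive number or the same orthogonal matrix. We therefore construct pairs $(U,J)$ with $U_t=\dv J$.

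{\bf Step 1}. Fix smooth functions $\zeta,\zeta_1,H_1$ with values in $[0,1]$ as follows. The function $\zeta$ has support in $B_1$ and equals $1$ on $B_{3/4}$. The function $\zeta_1$ has support in $B_{3/4}$ and equals $1$ on $B_{1/2}$. The function $H_1$ on $\bR$ has period $1$, has support in $(-\frac14,\frac14)+\bZ$, and equals $1$ on $[-\frac18,\frac18]$. Fix also a smooth $H$ of period $1$ with $H''=1$ on $[-\frac14,\frac14]$. For small $c_0\in(0,1/16)$ and $L\geq2/c_0$ put
$$
\Psi=c_0L^{-1}\zeta(x)H(Lx^2),\qquad\Theta=c_0L\,\zeta_1(x)H_1(Lx^2),
$$
and define
\begin{align*}
U^0&=x^1+tD_2\Psi,& J^0&=e_1+\Psi e_2,&&0\leq t\leq1,\\
U^0&=x^1+D_2\Psi+(t-1)D_2\Theta,& J^0&=e_1+\Theta e_2,&&1<t\leq1+c_0L^{-2}.
\end{align*}
Then $U^0_t=\dv J^0$, and $(U^0,J^0)=(x^1,e_1)$ outside a compact subset of $B_1$.

Uniformly in $L$, we have $D_1U^0=1+O(c_0)$. For $t\leq1$ we have $\Psi D_2U^0=O(c_0^2)$. For $t>1$ we have $D_2U^0=c_0L(1+O(c_0))$ on the support of $\Theta$. So we can fix $c_0$, {\em independently of $L$}, such that $J^0\cdot DU^0\geq1/2$. By compactness, the eigenvalues of $A(DU^0,J^0)$ lie in $[K^{-1},K]$ for some $K=K(L)$.

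Consider the set $\{x\in B_{1/2}:{\rm dist}(Lx^2,\bZ)<1/8\}$. For $t>1$, $U^0$ is independent of $t$ on this set, and there
$$
DU^0=J^0=e_1+c_0Le_2=:\ell\,Oe_1,
$$
where $\ell\geq c_0L$ is a number and $O$ is an orthogonal reflection. The set contains disjoint balls of radius $\lambda=c_0/L$ with total volume at least $c_1|B_1|$, where $c_1\in(0,1)$ does not depend on $L$. We call them the balls of generation $1$. Note that $\lambda\ell\geq c_0^2$. Now fix $L$ so large that
\begin{equation}\label{L}
\lambda^\eps\leq c_1c_0^4.
\end{equation}
From here on, constants may depend on $L$.

{\bf Step 2}. Let $n$ be even and $T_i=1+\lambda^2+\dots+\lambda^{2(i-1)}$. Start with $(U,J)=(U^0,J^0)$ on $[0,T_n]$, and modify it successively for $i=1,\dots,n-1$. On a ball $B_{\lambda^i}(x_0)$ of generation $i$, and for $t>T_i$, the function $U$ is affine and independent of $t$, and $DU=J=\ell^iO^ie_1$. There we replace $(U,J)$ by
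$$
\big(U(T_i,x_0)+\ell^i\lambda^iU^0(t',x'),\ \ \ell^iO^iJ^0(t',x')\big),\qquad
t'=\frac{t-T_i}{\lambda^{2i}},\quad x'=\frac{O^i(x-x_0)}{\lambda^i}.
$$
This makes sense up to time $T_n$, because $t'\leq1+2\lambda^2\leq1+c_0L^{-2}$. The balls of generation $i+1$ are the sets where $x'$ lies in a ball of generation $1$. The equation $U_t=\dv J$ and the bounds on $A(DU,J)$ are preserved.

Translate this construction to the ball $B_1(e_2)$, and put its image under $x\mapsto x^*$ in $B_1(-e_2)$. Shift time so that it ends at $t=0$; note that $T_n<2$. This defines $A$ for $t<0$, with $A=I$ elsewhere in this half space.

We have $U_{e_1}(0)=x^1+\phi$, where $\phi$ is supported in $B_2$ and $|D\phi|\leq C\ell^n$. Since $O^n=I$, we have $D_1\phi=\ell^n-1$ on disjoint balls of radius $\lambda^n$ in $B_{1/2}(e_2)$, of total volume at least $c_1^n|B_1|$. For $t\leq2\theta$, $U_{e_1}$ is even and $U_{e_2},\dots,U_{e_d}$ are odd under $x\mapsto x^*$.

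Put $\psi=e^{\theta\Delta}\phi$. If $\theta\leq c_2\lambda^{2n}$ with $c_2$ small, then $D_1\psi\geq\ell^n/2$ on the concentric balls of half the radius. Let $\Gamma$ be their union, and let $n$ be the largest even integer with $\theta\leq c_2\lambda^{2n}$. Then $\lambda^n$ is comparable to $\theta^{1/2}$. By \eqref{L}, $c_1^n\geq\lambda^{n\eps}$ and $\ell^n\geq\lambda^{-n(1-\eps)}$. This proves (i).

{\bf Step 3}. Let $\chi(h)=\int\psi(x+he_1)D_1\psi(x)\,dx$. For $h_0=\lambda^n/4$,
$$
2\int_0^{h_0}\chi(h)\,dh=\|\psi(\cdot+h_0e_1)-\psi\|_2^2\geq c\,c_1^n(\lambda\ell)^{2n}\geq c\lambda^{n\eps}.
$$
So $\chi(h)\geq c\theta^{(\eps-1)/2}$ for some $h\in[0,1]$. With this $h$ we complete the definition of $A$ by
$$
A(t,x)=A(2\theta-t,\,x+he_1),\qquad t>2\theta.
$$

The function $V=U_\xi-\xi\cdot x$ solves $V_t=\dv(ADV+(A-I)\xi)$ with zero initial data. Hence $\int V(0)dx=0$, and the weighted energy estimate gives $\|e^{2|x|}V(0)\|_2\leq C|\xi|$. For $\theta\leq t\leq2\theta$ we have $F_\xi(t)=D_1e^{t\Delta}V(0)$. The energy estimates for $V$ and $F_\xi$ now give (ii), and
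\begin{equation}\label{Fup}
\|e^{2|x|}F_\xi(t)\|_2\leq C\theta^{-1/2}|\xi|,\qquad\theta\leq t\leq\rho.
\end{equation}

Since $A$ is symmetric, $U_{e_1}(2\theta-t,x+he_1)-h$ solves the adjoint equation for $t\geq2\theta$. It equals $x^1$ for $t\geq3$. Therefore, for $t\geq3$,
$$
\int x^1F_\xi(t)\,dx=\int\big(x^1+\phi(x+he_1)\big)D_1e^{2\theta\Delta}V(0)\,dx=\xi^1\chi(h).
$$
In the last step we used that $\int V(0)dx=0$ and that the even part of $V(0)$ is $\xi^1\phi$. By the Cauchy--Schwarz inequality,
$$
\Big|\int x^1F_\xi\,dx\Big|^2\leq C\int e^{|x|}F_\xi^2\,dx\leq C|F_\xi|_*\,\|e^{2|x|}F_\xi\|_2.
$$
Together with \eqref{Fup}, this proves (iii). \qed

We now fix the parameters. Let $\iota\in\{0,1\}$ and $q<\infty$ satisfy $d_q>2/\beta-\iota$. Choose $\kappa>0$ such that
\begin{equation}\label{kappa}
10d\kappa<d_q-2/\beta+\iota,\qquad\kappa<\min(1/4,\,d/q),\qquad2\kappa<2-\beta\ \text{ if }\beta<2.
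\end{equation}
Put $\eps=\kappa/(2d+12)$ and take $K\geq1$ from Lemma \ref{cell}. Put $\sigma_0=(K\wh c^{\,2})^{-1/2}$ if $\iota=0$ and $\beta<2$, and $\sigma_0=0$ otherwise. For small $r$ let
$$
\sigma_r=\max(\sigma_0,r^\kappa),\qquad m(r)=\int(z^2\wedge r|z|)\,\nu(dz).
$$
Then $m(r)\to0$ as $r\to0$. Since $z^2\wedge r|z|\leq r^{2\kappa}|z|^{2-2\kappa}$, in all cases
\begin{equation}\label{weak}
\sigma_r^2\,m(r)\leq Cr^{2\kappa}.
\end{equation}
Given $\rho\geq7$, we link a jump size $y$ and a length $r$ by
$$
r^2\nu(|z|>y)=\rho.
$$
By the definition of $\beta$, there is a sequence of such pairs with $r\to0$ and $y=r^{2/\beta+o(1)}$. Below, $r$ is always small and taken from this sequence. Constants may depend on $\rho$ but not on $r$.

A {\em round} with $N$ labels, starting at time $s$, is the following choice of coefficients on $[s,s+\rho r^2]$. Take finitely many centers at mutual distances at least $r^{1-\kappa}$. Give each a label $k\in\{1,\dots,N\}$, using every label. Near a center $x'$ with label $k$ put
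$$
a(s+r^2t,\,x'+rx)=A_{1/N}\big(t-2-\tfrac{k-1}N,\ x\big),\qquad|x|<3,
$$
and put $a=I$ elsewhere. Let $\sigma=\sigma_r$ on $[s,s+6r^2]$ and $\sigma=\sigma_0$ afterwards. Thus $(a,\sigma)=(I,\sigma_0)$ after time $s+6r^2$. The cells are staggered so that, throughout an interval of length $r^2$, one of them is ready for a jump.

\begin{lemma}\label{round}
Let $u$ solve \eqref{model} during a round with $N$ large, and suppose that $\Lambda:=\sigma_ryN^{1/2}\geq r^{1-\kappa}$. For $k\leq N$ let $x_k$ be a center with label $k$, and let $\xi_k\in\bR^d$ and $l_k\in\bR$, all three being $\cF_s$-measurable. Put
$$
f_k(x)=r^{-1}\big(u(s,x_k+rx)-l_k\big)-\xi_k\cdot x.
$$
Then for all $M>0$ and $T\in[6,\rho]$,
\begin{align}
&P\Big(\max_k|u(s+r^2T,x_k+r\,\cdot)|_*\leq cM\Lambda N^{-\eps}\Big)\nonumber\\
&\qquad\leq e^{-\rho}+\rho\,m(r)+\frac\rho N\sum_kP\big((\xi_k^1)^2\leq M|\xi_k|\big)\label{roundest}\\
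&\qquad\quad+\frac{CN^{2\eps}}{M^2N}\sum_k\E\big[|f_k|_*^2+r^{2\kappa}|\xi_k|^2+\Lambda^{-2}l_k^2\big].\nonumber
\end{align}
\end{lemma}

\pf The probability that $Z$ has a jump larger than $r$ during the round is at most $\rho\,m(r)$. We delete these jumps and keep the notation $Z$ and $u$. Then $Y_t=r^{-1}(Z_{s+r^2t}-Z_s)$ has jum.ps of size at most $1$, and ${\rm Var}\,Y_1\leq m(r)$, $|\E Y_1|\leq m(r)$.

We rescale time and the filtration accordingly. The function
$$
u_k(t,x)=r^{-1}\big(u(s+r^2t,x_k+rx)-l_k\big)
$$
solves \eqref{model} with noise $Y$ and a rescaled matrix $a_k$. Let $A_k,U_k,F_k$ be $A_{1/N},U_{\xi_k},F_{\xi_k}$ delayed by the time $2+(k-1)/N$. Then $a_k=A_k$ for $|x|\leq r^{-\kappa}-3$.

The difference $w_k=u_k-U_k$ starts from $f_k$. It solves the equation for $u_k$ with the additional terms
$$
\dv((a_k-A_k)DU_k)\,dt+\sigma D_1U_k\,dY_t.
$$
The weight $e^{-|x|}$ is smaller than any power of $r$ where $a_k\neq A_k$. So \eqref{weighted}, \eqref{weak} and Lemma \ref{cell}(ii) give
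\begin{equation}\label{before}
\E\sup_{t\leq\rho}|w_k|_*^2+\E\int_0^\rho|Dw_k|_*^2dt\leq C\,\E\big[|f_k|_*^2+r^{2\kappa}|\xi_k|^2\big].
\end{equation}

The intervals $I_k=(2+\frac kN,2+\frac{k+1}N]$ partition an interval of length $1$, and $D_1U_k=\xi_k^1+F_k$ on $I_k$. Let $S$ be the first time in $\bigcup_kI_k$ at which $|\Delta Y|>y/r$. Outside an event of probability at most $e^{-\rho}+\rho\,m(r)$, no jump was deleted and $S$ exists. Such jumps of $Y$ have rate at most $\rho$. So for predictable $\Phi\geq0$,
\begin{equation}\label{comp}
\E[\Phi_S;\,S\in I_k]\leq\rho\,\E\int_{I_k}\Phi_t\,dt.
\end{equation}
In particular, $|Du_k(S-)|_*<\infty$ a.s. Put $z=\sigma_r\Delta Y_S$ and $\wt z=|z|N^{1/2}$. Then $|z|\leq C$ and $\wt z\geq\Lambda/r\geq r^{-\kappa}$.

On $\{S\in I_k\}$ we have $u_k(S)=u_k(S-)+zD_1u_k(S-)$. After time $S$ we therefore compare $u_k$ with $G=U_k+z(\xi_k^1+F_k)$. This function solves $G_t=\dv(A_kDG)$, and
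$$
(u_k-G)(S)=w_k(S-)+zD_1w_k(S-),\qquad\int_S^\rho\|DG-\xi_k\|_2^2\,dt\leq C\wt z^{\,2}|\xi_k|^2.
$$
The argument for \eqref{before}, started at $S$, yields on $\{S\in I_k\}$
$$
\wt z^{\,-2}\,\E\big[|(u_k-G)(T)|_*^2\,\big|\,\cF_S\big]
\leq C\big(|w_k(S-)|_*^2+N^{-1}|Dw_k(S-)|_*^2+r^{2\kappa}|\xi_k|^2\big).
$$
Now write
$$
r^{-1}u(s+r^2T,x_k+r\,\cdot)=zF_k(T)+\wt z\,R_k,
$$
so that $\wt zR_k=(u_k-G)(T)+U_k(T)+z\xi_k^1+l_k/r$. By the last estimate, \eqref{comp} and \eqref{before},
$$
\E\big[|R_k|_*^2;\,S\in I_k\big]\leq\frac CN\,\E\big[|f_k|_*^2+r^{2\kappa}|\xi_k|^2+\Lambda^{-2}l_k^2\big].
$$
If $(\xi_k^1)^2>M|\xi_k|$, then $|zF_k(T)|_*\geq c\,\wt zMN^{-\eps}$ by Lemma \ref{cell}(iii). By \eqref{comp}, the probability that this condition fails for the index $k$ with $S\in I_k$ is at most the third term in \eqref{roundest}. Since $r\wt z\geq\Lambda$, Chebyshev's inequality for $R_k$ completes the proof. \qed

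Fix $u_0\in C_c^\infty$ with $\int u_0\,dx\neq0$. Call a pair $(a,\sigma)$ satisfying \eqref{class} {\em simple} if it equals $(I,\sigma_0)$ for $t$ outside a finite union $E\subset[0,1)$ of closed intervals. If $\sigma_0>0$, we also require $\sigma\equiv\sigma_0$. Let $\pi$ be Lebesgue measure on $[0,1]$ if $\iota=0$, and the unit mass at $1$ if $\iota=1$.

\begin{lemma}\label{stage}
Let $(\bar a,\bar\sigma)$ be simple with time set $\bar E$, let $Q$ be an open cube, and let $\eta>0$. There is a simple pair $(a,\sigma)$, equal to $(\bar a,\bar\sigma)$ on $\bar E$, with time set $E\supset\bar E$ and $|E\setminus\bar E|<\eta$, whose solution $u$ from $u_0$ satisfies
\begin{equation}\label{large}
(P\otimes\pi)\big\{(\omega,t):\ t\notin E,\ \|u(t)\|_{L^q(Q)}\leq1/\eta\big\}<\eta.
\end{equation}
\end{lemma}

\pf {\bf Step 1}. Let $\bar u$ be the solution for $(\bar a,\bar\sigma)$. If $v$ solves \eqref{model} with coefficients $(I,\sigma_0)$ on $[s,t]$, then It\^o's formula for its Fourier transform gives
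\begin{equation}\label{fourier}
\E|\wh v(t,p)|^2\leq e^{-|p|^2(t-s)}\,\E|\wh v(s,p)|^2.
\end{equation}
Thus, on compact subsets of $(0,1]\setminus\bar E$, the process $\bar u$ is bounded and continuous in mean square in every Sobolev space $H^n$, and hence in $C^2_b$. For such $t$, $\bar u(t)$ is a.s.\ real analytic. It belongs to $L^2$ and has nonzero integral, so $D_1\bar u(t)$ does not vanish identically. Consequently,
\begin{equation}\label{nondeg}
D_1\bar u(t,x)\neq0\quad\text{for almost all }(\omega,x).
\end{equation}

Fix $\rho\geq7$ with $e^{-\rho}+6/\rho<\eta/4$. Let $Q'$ be the cube concentric with $Q$ of half the side. By H\"older's inequality, for $x'\in Q'$,
$$
|u(t,x'+r\,\cdot)|_*\leq Cr^{-d/q}\|u(t)\|_{L^q(Q)}+r^{-d/2}e^{-c/r}\|u(t)\|_2.
$$
By \eqref{ck}, the last term tends to zero in probability, uniformly in $t$ and in the coefficients. So the lower bound of Lemma \ref{round} forces $\|u(t)\|_{L^q(Q)}>1/\eta$ for small $r$, up to a probability $o(1)$, provided that
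\begin{equation}\label{gain}
r^{d/q}M\Lambda N^{-\eps}\to\infty.
\end{equation}
We will have $M\leq1/r$. Then \eqref{gain} also implies $\Lambda\geq r^{1-\kappa}$ and $N^{2\eps}M^{-2}\Lambda^{-2}\to0$.

{\bf Step 2}. Let $\iota=0$. Choose a finite union $\cT\subset(0,1)\setminus\bar E$ of closed intervals with $|\cT\cup\bar E|>1-\eta/4$. By \eqref{nondeg}, we can fix $M>0$ such that
\begin{equation}\label{M}
\frac\rho{|Q'|}\int_\cT\int_{Q'}P\big((D_1\bar u)^2\leq M|D\bar u|\big)\,dx\,dt<\frac\eta4.
\end{equation}
Divide $Q'$ into as many equal cubes of side at least $r^{1-\kappa}$ as possible. Their number $N$ is comparable to $r^{-d(1-\kappa)}$. Since $\sigma_r\geq r^\kappa$ and $y=r^{2/\beta+o(1)}$, \eqref{gain} follows from \eqref{kappa}.

We insert a round at each time $s_j=j\rho r^2$ with $[s_j,s_{j+1}]\subset\cT$. This adds to $\bar E$ a set of measure at most $6/\rho$. The $j$th round has one center $x_{jk}$ in each small cube, all in the same relative position.

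We choose these positions one round at a time. Put $w=u-\bar u$, and note that $w(s_j)$ depends only on the earlier rounds. Averaging over the relative position shows that some position satisfies
\begin{equation}\label{shift}
\frac1N\sum_k\E\Big[|w(s_j,x_{jk}+r\,\cdot)|_*^2+|(Dw)(s_j,x_{jk}+r\,\cdot)|_*^2\Big]\leq C\,\E\|w(s_j)\|_{H^1}^2.
\end{equation}

The function $w$ solves \eqref{model} with zero initial data and the additional terms
$$
\dv((a-\bar a)D\bar u)\,dt+(\sigma-\bar\sigma)D_1\bar u\,dZ_t.
$$
These vanish for $t\notin\cT$. At each time, $a\neq\bar a$ only on a set of volume at most $CNr^d\leq Cr^{2\kappa}$, and $|\sigma-\bar\sigma|\leq r^\kappa$. On $(s_j-r^2,s_j)$, the function $w$ solves the equation with coefficients $(I,\sigma_0)$. Hence, by \eqref{fourier} and \eqref{ck},
\begin{equation}\label{wsmall}
\sum_jr^2\,\E\|w(s_j)\|_{H^1}^2\leq\E\int_0^1\|w\|_{H^1}^2dt\leq Cr^{2\kappa}.
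\end{equation}

Apply Lemma \ref{round} to the $j$th round with $\xi_{jk}=D\bar u(s_j,x_{jk})$. For $l_{jk}$ take $\bar u(s_j,x_{jk})$ plus the mean of $w(s_j,x_{jk}+r\,\cdot)$ with respect to $e^{-2|x|}dx$. Use Taylor's formula for $\bar u$, and the Poincar\'e inequality of this measure for $w$. With \eqref{shift} and \eqref{wsmall}, this gives
$$
\frac{r^2}N\sum_{j,k}\E|f_{jk}|_*^2\leq Cr^{2\kappa},\qquad
\frac{r^2}N\sum_{j,k}\E\big[|\xi_{jk}|^2+l_{jk}^2\big]\leq C.
$$
Multiply \eqref{roundest} by $\rho r^2$ and sum over $j$. The second and fourth terms contribute $o(1)$, because $N^{2\eps}r^{2\kappa}\to0$. The third gives a Riemann sum for \eqref{M}. The integrand there is upper semicontinuous, so the upper limit of this sum is less than $\eta/4$. Thus the left side of \eqref{large} is at most $3\eta/4+o(1)$.

{\bf Step 3}. Let $\iota=1$, so that $\sigma_0=0$. Near $t=1$, $\bar u$ solves the heat equation. Let $\Xi$ be the supremum of $\|\bar u(t)\|_{C^2_b}$ over a small fixed interval ending at $1$. Then $\E\Xi^2<\infty$. By \eqref{nondeg}, there is $x_0\in Q'$ with $D_1\bar u(1,x_0)\neq0$ a.s.

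We first enlarge the gradient with the forward half of a large cell. Put
$$
R=r^\kappa,\qquad\theta=r^{2-4\kappa},\qquad s=1-\rho r^2,\qquad s'=s-(2+\theta)R^2.
$$
On $[s',s)$ let $\sigma=0$ and
$$
a(s+R^2(t-\theta),\,x_0+Rx)=A_\theta(t,x).
$$
With $\xi=D\bar u(s',x_0)$, write
$$
R^{-1}\big(u(s+R^2(t-\theta),x_0+Rx)-\bar u(s',x_0)\big)=U_\xi(t,x)+v(t,x).
$$
Then $|v(-2,x)|\leq CR\,\Xi|x|^2$. Aronson's Gaussian upper bound \cite{Ar} gives
$$
|v(0,x)|\leq CR\,\Xi(1+|x|^2),\qquad|U_\xi(0,x)|\leq C\,\Xi(1+|x|).
$$
On $[0,\theta]$ both functions solve the heat equation. So $|Dv(\theta)|\leq CR\,\Xi\theta^{-1/2}$ on $B_2$, and
\begin{equation}\label{c2}
|Du(s,x)|+r^{1-\kappa}|D^2u(s,x)|\leq C\,\Xi\,\theta^{-1/2}\big(1+|x-x_0|^2/R^2\big).
\end{equation}
Here we used $R\theta^{1/2}=r^{1-\kappa}$. Also $|u(s)|\leq\Xi$ by the maximum principle.

Let $\Gamma$ be the set of Lemma \ref{cell}(i). The set $x_0+R\Gamma$ has volume at least $cR^d\theta^\eps$. It therefore contains $N=\lfloor r^{3d\kappa-d}\rfloor$ points $x_0+Rz_k$ at mutual distances at least $r^{1-\kappa}$. Start a round at time $s$ in which both $x_0+Rz_k$ and $x_0+Rz_k^*$ are centers with label $k$. Let $x_k$ be the one of these two at which $|D_1u(s)|$ is larger. Put
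$$
\xi_k=Du(s,x_k),\qquad l_k=u(s,x_k),\qquad M=\theta^{3\eps-1/2}.
$$
Since $M\geq r^{-1+2\kappa+6\eps}$, \eqref{gain} again follows from \eqref{kappa}. By \eqref{c2} and Lemma \ref{cell}(i),
$$
|\xi_k|+r^{-\kappa}|f_k|_*\leq C\,\Xi\,\theta^{-1/2},\qquad
|\xi_k^1|\geq\big(c\theta^\eps|\xi^1|-CR\,\Xi\big)\theta^{-1/2}.
$$
As $r\to0$, we have $R=o(\theta^\eps)$ and $\xi^1\to D_1\bar u(1,x_0)\neq0$. So a.s., for small $r$, $(\xi_k^1)^2>M|\xi_k|$ for all $k$. Hence the third term in \eqref{roundest} tends to zero. The fourth is at most $CN^{2\eps}\theta^{-6\eps}r^{2\kappa}+o(1)\leq Cr^\kappa+o(1)$. Lemma \ref{round} with $T=\rho$ now gives \eqref{large}, with $E=\bar E\cup[s',s+6r^2]$. \qed

\begin{thm}\label{counter}
Let $q\in(2,\infty]$, and let $u_0\in C_c^\infty(\bR^d)$ have nonzero integral.

{\rm(i)} Let $d_q>2/\beta$ and $\eta_0>0$. There are nonrandom $(a,\sigma)$ satisfying \eqref{class} for some $K$, and a set $E$ with $|E|<\eta_0$, such that the solution of \eqref{model} from $u_0$ has the following property. Almost surely, for almost every $t\in[0,1]\setminus E$,
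$$
\|u(t)\|_{L^q(Q)}=\infty\quad\text{for every cube }Q.
$$
If $\beta<2$, then $\sigma$ can be taken to be constant.

{\rm(ii)} Let $d_q>2/\beta-1$. There are nonrandom $(a,\sigma)$ satisfying \eqref{class} for some $K$ such that, almost surely, $\|u(1)\|_{L^q(Q)}=\infty$ for every cube $Q$.
\end{thm}

\pf Decreasing $q$, we may assume $q<\infty$. Take $\iota=0$ in (i), and $\iota=1$, $\eta_0=1$ in (ii).

Suppose we change a pair $(a,\sigma)$, within the class \eqref{class}, on a set of times $E'$. By \eqref{ck}, the new solution $u'$ satisfies
$$
\E\sup_t\|u'-u\|_2^2\leq C\int_{E'}\E\|Du\|_2^2\,dt.
$$
The set $\{v:\|v\|_{L^q(Q)}\leq1/\eta\}$ is closed in $L^2$. So if \eqref{large} holds for $u$, it also holds for $u'$ whenever $|E'|$ is small enough.

Let $(Q_n)$ list each rational cube infinitely often. Starting from $(I,\sigma_0)$, apply Lemma \ref{stage} successively with $Q_n$ and $\eta_n<2^{-n}\eta_0$. Choose the $\eta_n$ inductively so small that each inequality \eqref{large} survives all later changes together.

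The time sets $E_n$ increase to a set $E\subset[0,1)$ with $|E|<\eta_0$. At each time the coefficients are changed at most once, so they converge to a pair satisfying \eqref{class}. Its solution satisfies \eqref{large} with $E$, $Q_n$ and $\eta_n$ for every $n$. Hence, for each rational cube $Q$, $\|u(t)\|_{L^q(Q)}=\infty$ for $P\otimes\pi$-almost all $(\omega,t)$ with $t\notin E$. \qed

When $\sigma\equiv\sigma_0>0$, the function $u(t,\sigma_0x)$ solves an equation with $\sigma\equiv1$ that still satisfies Assumption \ref{A}. This is the example stated in the introduction.

\section{Some extensions}\label{sec ext}

We add two complements to Theorem \ref{main}. The first concerns the nonlinear equation
\begin{equation}\label{nonlin}
du=\dv J(t,x,u,Du)\,dt+G^k(t,x,u,Du)\,dZ^k_t,
\end{equation}
where $J$ and $G$ are predictable in $(\omega,t)$ and jointly measurable.

\begin{thm}
Let {\bf Assumption \ref{A}(i)} hold, and suppose that
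$$
J(t,x,v,p)\cdot p\geq\delta|p|^2,\quad|J(t,x,v,p)|\leq K|p|,\quad|G(t,x,v,p)|\leq K(|v|+|p|).
$$
Then parts {\rm(i)--(iii)} of Theorem \ref{main} hold for every solution of \eqref{nonlin} in the sense of Definition \ref{def}.
\end{thm}

\pf Along a given solution, $J=aDu$, where $a=A(Du,J)$ is given by \eqref{matrix}, and $a=I$ if $Du=0$. This matrix is bounded and uniformly elliptic. Also $G^k=\sigma^{ik}u_{x^i}+\mu^ku$ with the bounded coefficients
$$
(\sigma^{ik},\mu^k)=\frac{G^k\,(u_{x^i},u)}{|Du|^2+u^2},\qquad 0/0:=0.
$$
Once a solution is given, the proof of (i)--(iii) uses only the ellipticity of $a$ and the boundedness of the coefficients. \qed

The second complement shows that the thresholds come from the time dependence of $a$. The coefficient $\sigma$ may still be random and only measurable in $(t,x)$.

\begin{thm}
Let {\bf Assumption \ref{A}} hold with $\beta<2$. Suppose that $a=a(x)$ is nonrandom, that $\bar b,b,c,\mu$ vanish, and that $u(0)=u_0\in L^2\cap L^\infty$ is nonrandom. Then there is $\alpha'=\alpha'(d,\delta,K)>0$ such that $u(t)\in C^{\alpha'}(\bR^d)$ a.s.\ for every $t\in(0,1]$.
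\end{thm}

\pf Let $S_t$ be the semigroup of $\dv(aD\,\cdot)$, and let $N_rg(x)$ be the root mean square of $g$ over $B_r(x)$. The kernel of $S_t$ satisfies Gaussian bounds, together with its time derivative and its H\"older quotients of some order $\alpha$ \cite{Ar,Ou}. Caccioppoli's inequality for the elliptic equation $\dv(aDS_tg)=\partial_tS_tg$ therefore gives
$$
N_r(DS_tg)\leq Cr^{\alpha-1}t^{-\alpha/2}\,e^{Ct\Delta}|g|,\qquad r\leq\sqrt t.
$$
Let $p=4d/\alpha$. Taking $L^p$-norms, and averaging the case $r=\sqrt t$ over larger balls, we get
$$
\|N_r(DS_tg)\|_p\leq Ct^{-1/2}\times
\begin{cases}(r/\sqrt t)^{\alpha-1}\|N_{\sqrt t}\,g\|_p,&r\leq\sqrt t,\\ \|N_rg\|_p,&r\geq\sqrt t.\end{cases}
$$
Define a Banach space $X$ by
$$
\|g\|_X^p=\sum_{j\geq0}2^{-j(1-\alpha/2)p}\|N_{2^{-j}}g\|_p^p.
$$
Then $u_0\in X$, bounded functions are multipliers of $X$, and $\|DS_tg\|_X\leq Ct^{-1/2}\|g\|_X$ for $t\leq1$.

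Fix $\gamma\in(\beta\vee1,2)$, so that $\int|z|^\gamma\nu(dz)<\infty$. As a closed subspace of $\ell^p(L^p(L^2))$, the space $X$ has martingale type $\gamma$. In such a space, $\E\|\int\Phi^k\,dZ^k\|^\gamma\leq C\,\E\int\|\Phi\|^\gamma ds$ for predictable $\Phi$ (see \cite{BH}). Now $Du$ is a fixed point of
$$
(\mathcal Rg)(t)=DS_tu_0+\int_0^tDS_{t-s}\big(\sigma^{ik}g^i\big)(s)\,dZ^k_s,
$$
and
\begin{equation}\label{volterra}
\E\|\mathcal Rg(t)\|_X^\gamma\leq Ct^{-\gamma/2}+C\int_0^t(t-s)^{-\gamma/2}\,\E\|g(s)\|_X^\gamma\,ds.
\end{equation}
The same estimate with $L^2$ in place of $X$ shows that $\mathcal R$ is a contraction for the norm $(\int_0^1e^{-\lambda t}\E\|g\|_2^\gamma dt)^{1/\gamma}$ if $\lambda$ is large. So $\mathcal R^n0\to Du$ in this norm.

Since $\gamma<2$, iterating \eqref{volterra} gives $\E\|\mathcal R^n0(t)\|_X^\gamma\leq Ct^{-\gamma/2}$ for all $n$. By Fatou's lemma, $Du(t)$ satisfies this bound for almost every $t$. By \eqref{volterra}, it then does so for every $t$. Finally,
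$$
\|N_rg\|_\infty\leq Cr^{-d/p}\|N_{2r}g\|_p\leq Cr^{\alpha/4-1}\|g\|_X,\qquad r\leq1/2.
$$
Morrey's Dirichlet growth theorem gives the assertion with $\alpha'=\alpha/4$. \qed

\begin{thebibliography}{99}

\bibitem{ASV} A. Agresti, M. Sauerbrey and M. Veraar, A stochastic flow approach to De Giorgi--Nash--Moser estimates for SPDEs with smooth transport noise, arXiv:2511.12692.

\bibitem{ACM} G. Alberti, G. Crippa and A. L. Mazzucato, Exponential self-similar mixing by incompressible flows, {\em J. Amer. Math. Soc.} {\bf 32} (2019).

\bibitem{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations, {\em Ann. Scuola Norm. Sup. Pisa} {\bf 22} (1968).

\bibitem{AFS} K. Astala, D. Faraco and L. Sz\'ekelyhidi Jr., Convex integration and the $L^p$ theory of elliptic equations, {\em Ann. Sc. Norm. Super. Pisa} {\bf 7} (2008).

\bibitem{ABES} P. Auscher, S. Bortz, M. Egert and O. Saari, On regularity of weak solutions to linear parabolic systems with measurable coefficients, {\em J. Math. Pures Appl.} {\bf 121} (2019).

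\bibitem{BMV} S. Bechtel, C. Mooney and M. Veraar, Counterexamples to maximal regularity for operators in divergence form, {\em Arch. Math.} {\bf 123} (2024).

\bibitem{BH} Z. Brze\'zniak and E. Hausenblas, Maximal regularity for stochastic convolutions driven by L\'evy processes, {\em Probab. Theory Related Fields} {\bf 145} (2009).

\bibitem{CK} Z.-Q. Chen and K.-H. Kim, An $L^2$-theory on SPDE driven by L\'evy processes, arXiv:1007.4024.

\bibitem{CK2} Z.-Q. Chen and K.-H. Kim, An $L^p$-theory of non-divergence form SPDEs driven by L\'evy processes, arXiv:1007.3295.

\bibitem{CDH} C. Chong, R. C. Dalang and T. Humeau, Path properties of the solution to the stochastic heat equation with L\'evy noise, {\em Stoch. Partial Differ. Equ. Anal. Comput.} {\bf 7} (2019).

\bibitem{DG1} K. Dareiotis and M. Gerencs\'er, On the boundedness of solutions of SPDEs, {\em Stoch. Partial Differ. Equ. Anal. Comput.} {\bf 3} (2015).

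\bibitem{DG2} K. Dareiotis and M. Gerencs\'er, Local $L_\infty$-estimates, weak Harnack inequality, and stochastic continuity of solutions of SPDEs, {\em J. Differential Equations} {\bf 262} (2017).

\bibitem{DeG} E. De Giorgi, Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari, {\em Mem. Accad. Sci. Torino} {\bf 3} (1957).

\bibitem{GS} M. Giaquinta and M. Struwe, On the partial regularity of weak solutions of nonlinear parabolic systems, {\em Math. Z.} {\bf 179} (1982).

\bibitem{HWW} E. P. Hsu, Y. Wang and Z. Wang, Stochastic De Giorgi iteration and regularity of stochastic partial differential equations, {\em Ann. Probab.} {\bf 45} (2017).

\bibitem{Kr} N. V. Krylov, On the It\^o--Wentzell formula for distribution-valued processes and related topics, {\em Probab. Theory Related Fields} {\bf 150} (2011).

\bibitem{KNP} S. Kuksin, N. Nadirashvili and A. Piatnitski, H\"older estimates for solutions of parabolic SPDEs, {\em Theory Probab. Appl.} {\bf 47} (2003); arXiv:2110.00951.

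\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential equations, {\em Comm. Pure Appl. Math.} {\bf 17} (1964).

\bibitem{MP} L. Mytnik and E. Perkins, Regularity and irregularity of $(1+\beta)$-stable super-Brownian motion, {\em Ann. Probab.} {\bf 31} (2003).

\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, {\em Amer. J. Math.} {\bf 80} (1958).

\bibitem{Ou} E. M. Ouhabaz, {\em Analysis of Heat Equations on Domains}, Princeton University Press, 2005.

\end{thebibliography}

\end{document}
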